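\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\jm}{Q^{\alpha,\beta}_N}
\newcommand{\eop}{\hspace*{\fill}$\square$\medskip}

\begin{document}

\title{From Toda to KdV by the min-max principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bambusi, Kappeler and Paul determined the large $N$ asymptotics of the
spectrum of the Jacobi matrices of periodic Toda chains at distance
$N^{-2}$ from the equilibrium. Two Hill operators govern the edges of
the spectrum, while the bulk is unperturbed up to $o(N^{-2})$. We give a
short elementary proof of their theorem. The edges are treated by
inserting cell averages and linear interpolants in the min-max
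principle, and the bulk by projecting the eigenvalue equation onto two
Fourier modes. Lipschitz data suffice in place of $C^2$ data. We also
derive their asymptotics of the discriminant, with a smaller error, from
a comparison of transfer matrices.
\end{abstract}

\section{Introduction}

Small long waves in a Toda chain split into two parts which travel in
opposite directions, each approximately solving a KdV equation. For
rigorous results in the wider class of FPU chains see \cite{SchW,BP},
and for recent work see \cite{KL} and the survey \cite{BCM}. Since Toda
and KdV both have Lax pairs, this splitting should be visible in the
spectrum of the Lax matrix. In the periodic setting this was established
by Bambusi, Kappeler and Paul \cite{BKP}, following the announcement
\cite{BKP0}: after rescaling, each edge of the spectrum of the Jacobi
matrix converges to the spectrum of its own Hill operator. Their theorem
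underlies the asymptotics of the Toda actions and frequencies obtained
in \cite{BKP2}.

The only earlier proof we are aware of is the one in \cite{BKP}. It
represents the Jacobi matrices as Toeplitz operators on spaces of theta
functions, following \cite{BGPU}, and computes their action on
Lagrangian states. From these states it builds quasimodes, which at the
edges requires bounds on four derivatives of the Hill eigenfunctions. A
lemma on pairs of quasimodes handles nearly double eigenvalues, and a
count of all $2N$ eigenvalues identifies their indices.

The proof given here needs none of these steps. The min-max principle
compares the $n$th eigenvalue of one operator directly with the $n$th
eigenvalue of another, so multiplicities and labelling require no
attention. Apart from this principle we use only Jensen's inequality and
summation by parts. No result of \cite{BKP} and no Floquet theory is
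invoked.

The tools are classical. Bounding eigenvalues of a differential operator
from above by piecewise linear interpolation goes back to Courant
\cite{Co} and P\'olya \cite{Po}. Bounding them from below by averaging
over cells is the method of Weinberger \cite{W}; see also Hubbard
\cite{H} for Sturm--Liouville problems and Kuttler \cite{Ku}. Our
Lemma~\ref{compare} is a version of a standard comparison lemma, for
which see \cite[Lemma 2.1]{EP}. The growth of the finite difference
error with the index is well known in numerical analysis \cite{PHA}. In
the bulk we estimate the same spectral gap and the same $2\times2$ block
as \cite[Section 6]{BKP}, but apply these estimates to an exact
eigenvector. The contribution of this note is to show that these tools
give the theorem of \cite{BKP} in full, with its error terms and its
uniformity.

\section{Statement of main results}

In Flaschka's variables \cite{F}, a state of the periodic Toda chain
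with $N\ge2$ particles is a pair of $N$-periodic sequences $(b_j)$,
$(a_j)$. Let $\alpha,\beta$ be real Lipschitz functions of mean zero on
$\T=\mathbb R/\mathbb Z$. Put
\[
h=\frac1{2N},\qquad \alpha_j=\alpha\Big(\frac jN\Big),\qquad
\beta_j=\beta\Big(\frac jN\Big),\qquad
a_j=1+h^2\alpha_j,\qquad b_j=h^2\beta_j .
\]
We identify $\mathbb C^{2N}$ with the space of $2N$-periodic sequences.
The Lax matrix of doubled size, $Q=\jm$, acts on it by
\[
(Qv)_j=a_{j-1}v_{j-1}+b_jv_j+a_jv_{j+1}.
\]
Its eigenvalues are denoted by $\lambda^N_0\le\dots\le\lambda^N_{2N-1}$.
The two Hill operators of \cite{BKP} are
\[
H_\pm=-\partial_x^2+q_\pm,\qquad q_\pm(x)=-2\alpha(2x)\mp\beta(2x),
\]
acting in $L^2(\T)$, with eigenvalues
$\lambda^\pm_0\le\lambda^\pm_1\le\cdots$. Eigenvalues are always
repeated according to multiplicity.

Throughout, $K\ge1$ is a common bound for the sup norms and the
Lipschitz constants of $\alpha$ and $\beta$. Unless stated otherwise,
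constants denoted by $C$ or implicit in $O(\cdot)$ depend on $K$ alone.
We write $[t]$ for the integer part of $t$.

\begin{theorem}\label{main}
Let $F:\mathbb N\to\mathbb R$ satisfy $1\le F(N)\le N^{1/2}$. Then the
following estimates hold for all $N\ge2$.

\smallskip\noindent
{\rm Edges:} if $0\le n\le2[F(N)]$, then
\begin{align*}
\lambda^N_n&=-2+\frac{\lambda^-_n}{4N^2}+O\big(F(N)^2N^{-3}\big),\\
\lambda^N_{2N-1-n}&=2-\frac{\lambda^+_n}{4N^2}+O\big(F(N)^2N^{-3}\big).
\end{align*}
{\rm Bulk:} if $[F(N)]<\ell<N-[F(N)]$ and $n\in\{2\ell-1,2\ell\}$, then
\[
\lambda^N_n=-2\cos\frac{\ell\pi}N+O\big(N^{-2}F(N)^{-1}\big).
\]
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{BKP} is the case in which $\alpha,\beta$ are of
class $C^2$ and $F$ increases to infinity with $F(N)\le N^\eta$,
$\eta<1/2$. Since our constants depend only on $K$, the estimates are
uniform in $n$ and on bounded subsets of $C^2$, as asserted there.
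Propositions \ref{bulk} and \ref{edge} give sharper bounds for each
individual index.
\end{remark}

The second theorem of \cite{BKP} concerns discriminants. Suppose that
$N^2\ge K$, so that $a_j\ge3/4$. Let $\Delta_N(\mu)$ be the trace of the
linear map $(y_0,y_1)\mapsto(y_N,y_{N+1})$ defined by the recursion
\begin{equation}\label{rec}
a_{j-1}y_{j-1}+b_jy_j+a_jy_{j+1}=\mu y_j .
\end{equation}
Let $\Delta_\pm(\lambda)$ be the trace of the map
$(y(0),y'(0))\mapsto(y(\frac12),y'(\frac12))$ defined by the equation
$-y''+q_\pm y=\lambda y$.

\begin{theorem}\label{disc}
Let $F$ be as in Theorem~\ref{main}, let $N\ge2$ with $N^2\ge K$, and
set
\[
M=[F(N)],\qquad
\Lambda^{\pm,M}=\big[\lambda_0^\pm-2,\ \lambda^\pm_{2[F(M)]}+2\big]+i[-2,2].
\]
Then
\begin{align*}
\Delta_N\Big(-2+\frac\lambda{4N^2}\Big)&=(-1)^N\Delta_-(\lambda)
+O\Big(\frac{F(M)^2}N\Big),&&\lambda\in\Lambda^{-,M},\\
\Delta_N\Big(2-\frac\lambda{4N^2}\Big)&=\Delta_+(\lambda)
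+O\Big(\frac{F(M)^2}N\Big),&&\lambda\in\Lambda^{+,M}.
\end{align*}
\end{theorem}

\begin{remark}
The error in Theorem 2.3 of \cite{BKP} is $O(F(M)^2/M)$, where
$M\le N^{1/2}$. That result is deduced from the eigenvalue asymptotics
through product expansions. Our proofs of Theorems \ref{main} and
\ref{disc} are independent of each other.
\end{remark}

{\em Organisation of paper:} Section~\ref{sec:minmax} records two
consequences of the min-max principle. The bulk is treated in
Section~\ref{sec:bulk} and the edges in Section~\ref{sec:edge}.
Theorem~\ref{main} is read off in Section~\ref{sec:proof}, and
Theorem~\ref{disc} is proved in Section~\ref{sec:disc}.

\medskip

{\em Methods:} The matrix $h^{-2}(2-Q)$ is a finite difference scheme
for $H_+$. Passing from a function to its cell averages, or from a
vector to its linear interpolant, does not increase the Dirichlet
energy. It lowers the squared norm by at most $h^2$ times that energy.
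This second order accuracy is what allows the edges to extend up to
$n\sim N^{1/2}$.

\section{Spectral results by the min-max principle}\label{sec:minmax}

All quadratic forms below are closed and bounded from below, and their
operators have compact resolvent. If $E$ is such a form, with domain $X$
and eigenvalues $\sigma_0\le\sigma_1\le\cdots$, the min-max principle
\cite[Section XIII.1]{RS} states that
\[
\sigma_n=\min_{\substack{S\subset X\\ \dim S=n+1}}\
\max_{0\ne x\in S}\frac{E(x)}{\|x\|^2}.
\]
In particular, a bounded symmetric perturbation moves each $\sigma_n$ by
at most its norm (Weyl's inequality).

Equip $\mathbb C^{2N}$ with the inner product
$\langle u,v\rangle=h\sum_ju_j\overline{v_j}$, the sum being over one
period. Write $Q=Q_0+h^2V$, where
\[
(Q_0v)_j=v_{j-1}+v_{j+1},\qquad
(Vv)_j=\alpha_{j-1}v_{j-1}+\beta_jv_j+\alpha_jv_{j+1}.
\]
The sequences $(\zeta^j)_j$ with $\zeta^{2N}=1$ form an orthonormal
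basis of eigenvectors of $Q_0$, with eigenvalues $\zeta+\zeta^{-1}$.
Since $\|V\|\le3K$ and $|q_\pm|\le3K$, Weyl's inequality gives
\begin{equation}\label{weyl}
\Big|\lambda^N_n+2\cos\frac{\ell\pi}N\Big|\le3Kh^2,\qquad
|\lambda^\pm_n-4\pi^2\ell^2|\le3K,\qquad \ell=\lceil n/2\rceil .
\end{equation}
The next lemma compares forms on different spaces.

\begin{lemma}\label{compare}
For $i=1,2$ let $E_i\ge0$ be a quadratic form with domain $X_i$ and
eigenvalues $\sigma^{(i)}_0\le\sigma^{(i)}_1\le\cdots$. Let
$\delta,\gamma\ge0$, and let $J:X_1\to X_2$ be a linear map such that
for all $x\in X_1$
\begin{equation}\label{hyp}
\|Jx\|^2\ge\|x\|^2-\delta E_1(x),\qquad
E_2(Jx)\le(1+\delta)E_1(x)+\gamma\|x\|^2 .
\end{equation}
Then for every $n<\min(\dim X_1,\dim X_2)$,
\[
\sigma^{(2)}_n-\sigma^{(1)}_n\le
\delta\sigma^{(1)}_n\big(1+\sigma^{(2)}_n\big)+\gamma .
\]
\end{lemma}

{\it Proof:} With $\sigma=\sigma_n^{(1)}$, the claim reads
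$(1-\delta\sigma)\sigma^{(2)}_n\le(1+\delta)\sigma+\gamma$. This is
trivial if $\delta\sigma\ge1$. Otherwise let $S$ be the span of the
first $n+1$ eigenvectors of $E_1$. For $x\in S$,
\[
\|Jx\|^2\ge(1-\delta\sigma)\|x\|^2,\qquad
E_2(Jx)\le\big((1+\delta)\sigma+\gamma\big)\|x\|^2 .
\]
Hence $JS$ has dimension $n+1$, and we use it as a trial space for
$\sigma^{(2)}_n$. \eop

\section{The bulk of ${\rm spec}(\jm)$}\label{sec:bulk}

\begin{proposition}\label{bulk}
Let $0<\ell<N$, $m=\min(\ell,N-\ell)$ and $n\in\{2\ell-1,2\ell\}$. Then
\[
\Big|\lambda^N_n+2\cos\frac{\ell\pi}N\Big|\le\frac{6K^2h^2}m .
\]
\end{proposition}

{\it Proof:} Put $\mu=-2\cos(\ell\pi/N)$ and $\zeta=-e^{i\ell\pi/N}$.
Let $\Pi$ be the orthogonal projection onto $\ker(Q_0-\mu)$, which has
the orthonormal basis $e_s=(\zeta^{sj})_j$, $s=\pm1$. We use twice that
$\sin\pi t\ge2\min(t,1-t)$ for $0\le t\le1$. The eigenvalues of $Q_0$
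adjacent to $\mu$ lie at distance
\begin{equation}\label{gap}
4\sin\frac\pi{2N}\,\sin\frac{(2\ell\pm1)\pi}{2N}\ge\frac{4m}{N^2}=16mh^2
\end{equation}
from it. Next, for $s,t\in\{1,-1\}$,
\[
\langle Ve_s,e_t\rangle=h\sum_jf_jz^j,\qquad
f_j=\zeta^{-s}\alpha_{j-1}+\beta_j+\zeta^s\alpha_j,\qquad z=\zeta^{s-t}.
\]
If $s=t$, this is a combination of three Riemann sums of functions of
mean zero, so its modulus is at most $3K/N\le3K/(2m)$. If $s\ne t$, then
$|1-z|=2\sin(\ell\pi/N)\ge4m/N$. Summation by parts gives
\[
\Big|(1-z)\,h\sum_jf_jz^j\Big|=\Big|h\sum_j(f_j-f_{j-1})z^j\Big|
\le\frac{3K}N,
\]
so the modulus is at most $3K/(4m)$. Therefore $\|\Pi V\Pi\|\le3K/m$.

By \eqref{weyl}, $\lambda^N_n=\mu+h^2\tau$ with $|\tau|\le3K$. Let $u$
be a corresponding unit eigenvector of $Q$, and let $u^\perp=u-\Pi u$.
The eigenvalue equation is
\[
(Q_0-\mu)u=h^2(\tau-V)u .
\]
Taking norms and using \eqref{gap}, we get $16m\|u^\perp\|\le6K$.
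Applying $\Pi$ instead, we get $\tau\Pi u=\Pi Vu$, that is,
$\tau u=\Pi V\Pi u+\Pi Vu^\perp+\tau u^\perp$. Hence
\[
|\tau|\le\|\Pi V\Pi\|+6K\|u^\perp\|
\le\frac{3K}m+\frac{9K^2}{4m}\le\frac{6K^2}m .
\]
\eop

\section{The edges of ${\rm spec}(\jm)$}\label{sec:edge}

\begin{proposition}\label{edge}
For $0\le n\le2N-1$,
\[
\big|\lambda^N_n+2-h^2\lambda^-_n\big|
+\big|\lambda^N_{2N-1-n}-2+h^2\lambda^+_n\big|\le C\,(h^3+h^4n^4).
\]
\end{proposition}

The substitution $v_j\mapsto(-1)^jv_j$ conjugates $\jm$ to
$-Q_N^{\alpha,-\beta}$, and replacing $\beta$ by $-\beta$ exchanges
$q_+$ and $q_-$. So it is enough to treat the right edge. Set
\[
q=q_+,\qquad x_j=jh,\qquad (Dv)_j=\frac{v_{j+1}-v_j}h,\qquad
w_j=-\alpha_{j-1}-\alpha_j-\beta_j .
\]
Then
\begin{equation}\label{div}
h^{-2}\big((2-Q)v\big)_j
=-\frac{a_j(Dv)_j-a_{j-1}(Dv)_{j-1}}h+w_jv_j .
\end{equation}
We have $|w_j|\le3K$ and $|w_j-q(x_j)|\le2Kh$, and $q$ has Lipschitz
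constant at most $6K$. Thus
\begin{equation}\label{pot}
|w_j-q(x)|\le8Kh\qquad\mbox{for }|x-x_j|\le h .
\end{equation}
By \eqref{div}, the quadratic forms of $H_++3K$ and $h^{-2}(2-Q)+3K$,
on real $u\in H^1(\T)$ and $v\in\mathbb R^{2N}$, are
\begin{align*}
E(u)&=\int_0^1\big(u'^2+(q+3K)u^2\big)\,dx,\\
E_N(v)&=h\sum_j\big(a_j(Dv)_j^2+(w_j+3K)v_j^2\big).
\end{align*}
The shift by $3K$ makes both potentials nonnegative. Below, $\|u\|$ is
the $L^2(\T)$ norm and $I_j=[x_j,x_{j+1}]$.

\begin{lemma}\label{maps}
Let $N^2\ge K$, $\delta=2Kh^2$ and $\gamma=8Kh$. Then \eqref{hyp} holds

{\rm (i)} for $(E_1,E_2)=(E,E_N)$ and the averaging map $u\mapsto v$,
$v_j=h^{-1}\int_{I_j}u$;

{\rm (ii)} for $(E_1,E_2)=(E_N,E)$ and the interpolation map
$v\mapsto u$, where $u(x_j)=v_j$ and $u$ is affine on each $I_j$.
\end{lemma}

{\it Proof:} Since $|a_j-1|\le Kh^2\le1/4$, we have
$(1+\delta)^{-1}\le a_j\le1+\delta$. In particular $E_N\ge0$.

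(i) On $I_j$ one has $|u-v_j|\le\int_{I_j}|u'|$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{avg}
0\le\int_{I_j}u^2-hv_j^2=\int_{I_j}(u-v_j)^2\le h^2\int_{I_j}u'^2 .
\end{equation}
Summing over $j$ gives $\|v\|^2\ge\|u\|^2-\delta E(u)$. Next,
$(Dv)_j=h^{-2}\int_0^h\int_{I_j}u'(x+t)\,dx\,dt$ is an average of $u'$,
so by Jensen's inequality
\[
\|Dv\|^2\le\frac1h\int_0^h\sum_j\int_{I_j}u'(x+t)^2\,dx\,dt=\|u'\|^2 .
\]
Together with the first inequality in \eqref{avg} and with \eqref{pot},
this yields
\[
E_N(v)\le(1+\delta)\|u'\|^2+\sum_j(w_j+3K)\int_{I_j}u^2
\le(1+\delta)E(u)+\gamma\|u\|^2 .
\]

(ii) Now $\|u'\|^2=\|Dv\|^2\le(1+\delta)\,h\sum_ja_j(Dv)_j^2$, and
\begin{equation}\label{lin}
\int_{I_j}u^2=\frac h2\big(v_j^2+v_{j+1}^2\big)-\frac{h^3}6(Dv)_j^2 .
\end{equation}
Summing over $j$ gives
$\|u\|^2=\|v\|^2-\frac{h^2}6\|Dv\|^2\ge\|v\|^2-\delta E_N(v)$. By
\eqref{pot}, on $I_j$ we have $q\le\min(w_j,w_{j+1})+\gamma$. Dropping
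the last term of \eqref{lin}, we obtain
\[
E(u)\le\|Dv\|^2+h\sum_j(w_j+3K+\gamma)v_j^2
\le(1+\delta)E_N(v)+\gamma\|v\|^2 .
\]
\eop

{\it Proof of Proposition~\ref{edge}:} The $n$th eigenvalues of $E$ and
$E_N$ are
\[
\sigma_n=\lambda^+_n+3K,\qquad
\sigma^N_n=h^{-2}\big(2-\lambda^N_{2N-1-n}\big)+3K,
\]
and we must show that $|\sigma^N_n-\sigma_n|\le C(h+h^2n^4)$. By
\eqref{weyl} and the inequality $0\le2-2\cos t\le t^2$, both numbers lie
in $[0,L]$, where $L=4\pi^2n^2+6K$. This settles the case $N^2<K$, in
which $n$ and $1/h$ are bounded in terms of $K$. If $N^2\ge K$, we apply
Lemma~\ref{compare} to the two maps of Lemma~\ref{maps} and get
\[
|\sigma^N_n-\sigma_n|\le2Kh^2L(1+L)+8Kh\le C(h+h^2n^4).
\]
\eop

\section{Asymptotics of the periodic eigenvalues}\label{sec:proof}

{\it Proof of Theorem~\ref{main}:} At the edges, $n\le2F(N)$ and
$1\le F(N)^2\le N$. The error in Proposition~\ref{edge} is therefore at
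most a constant times $N^{-3}+F(N)^4N^{-4}\le2F(N)^2N^{-3}$. In the
bulk, $\min(\ell,N-\ell)\ge[F(N)]+1>F(N)$, and Proposition~\ref{bulk}
gives the claim. \eop

By Weyl's inequality, Theorem~\ref{main} persists if the $a_j$ and $b_j$
are changed by $O(N^{-3})$. It thus also covers the second
discretization mentioned in \cite{BKP}, in terms of positions and
momenta.

\section{Asymptotics of the discriminant}\label{sec:disc}

Theorem~\ref{disc} follows from the usual consistency and stability
argument for a one step difference scheme. We first rescale the
derivative so that the transfer matrices are nearly unitary.

\begin{proposition}\label{transfer}
Let $N^2\ge K$ and $R\ge1$. Suppose that ${\rm Re}\,\lambda\ge-R$,
$|{\rm Im}\,\lambda|\le R$ and $|\lambda|\le RN$. Then, with a constant
depending only on $K$ and $R$,
\[
\big|\Delta_N(2-h^2\lambda)-\Delta_+(\lambda)\big|\le Ch\,(1+|\lambda|).
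\]
\end{proposition}

{\it Proof:} In this proof constants may depend on $R$. Put
$\kappa=(1+|\lambda|)^{1/2}$. The equation $-y''+qy=\lambda y$ is
equivalent to
\[
Y'=B(x)Y,\qquad Y=\begin{pmatrix}y\\y'/\kappa\end{pmatrix},\qquad
B(x)=\begin{pmatrix}0&\kappa\\(q(x)-\lambda)/\kappa&0\end{pmatrix}.
\]
Let $U_j(x)$ be the fundamental matrix with $U_j(x_j)=I$, and write
$U_j=U_j(x_{j+1})$. Since $x_N=1/2$, we have
$\Delta_+(\lambda)={\rm tr}(U_{N-1}\cdots U_0)$. The assumptions on
$\lambda$ give $\big||\lambda|-\lambda\big|\le4R$, whence
\[
\|B+B^*\|=|\kappa^2+q-\lambda|/\kappa\le C .
\]
Differentiating $|Y|^2$, we find $\|U_j(x)\|\le e^{Ch}$ for $x\in I_j$.
Moreover $\|B\|\le C\kappa$ and $\|B(x)-B(x_j)\|\le Ch$ on $I_j$.
Iterating the equation $U_j(x)=I+\int_{x_j}^xB(t)U_j(t)\,dt$ once gives
\[
U_j=I+hB(x_j)+O(h^2\kappa^2).
\]

For a solution of \eqref{rec} with $\mu=2-h^2\lambda$, put
$p_j=a_j(Dy)_j$. The computation behind \eqref{div} turns the recursion
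into
\[
y_{j+1}=y_j+hp_j/a_j,\qquad p_{j+1}=p_j+h(w_{j+1}-\lambda)y_{j+1}.
\]
So the step from $(y_j,p_j/\kappa)$ to $(y_{j+1},p_{j+1}/\kappa)$ has
the matrix
\[
T_j=\begin{pmatrix}1&h\kappa/a_j\\
h(w_{j+1}-\lambda)/\kappa&1+h^2(w_{j+1}-\lambda)/a_j\end{pmatrix}
=I+hB(x_j)+O(h^2\kappa^2),
\]
where we used \eqref{pot} and $1/a_j=1+O(h^2)$. As $a_N=a_0$, the change
of variables $(y_j,y_{j+1})\mapsto(y_j,p_j/\kappa)$ is the same for
$j=0$ and $j=N$. Hence
$\Delta_N(2-h^2\lambda)={\rm tr}(T_{N-1}\cdots T_0)$.

We have shown that $\|T_j-U_j\|\le Ch^2\kappa^2$. Since
$h\kappa^2\le C$, it follows that $\|T_j\|\le e^{Ch}$. Therefore
\[
T_{N-1}\cdots T_0-U_{N-1}\cdots U_0
=\sum_{j=0}^{N-1}T_{N-1}\cdots T_{j+1}(T_j-U_j)U_{j-1}\cdots U_0
\]
has norm at most $CNh^2\kappa^2e^{CNh}=O(h\kappa^2)$. Taking traces
completes the proof. \eop

{\it Proof of Theorem~\ref{disc}:} By \eqref{weyl}, every
$\lambda\in\Lambda^{+,M}$ satisfies ${\rm Re}\,\lambda\ge-3K-2$,
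$|{\rm Im}\,\lambda|\le2$ and $1+|\lambda|\le CF(M)^2\le CN$. So
Proposition~\ref{transfer} applies with $R$ depending only on $K$, and
gives the estimate at the right edge. The substitution
$y_j\mapsto(-1)^jy_j$ in \eqref{rec} shows that
$\Delta_N^{\alpha,\beta}(\mu)=(-1)^N\Delta_N^{\alpha,-\beta}(-\mu)$,
where the superscripts indicate the data. Since replacing $\beta$ by
$-\beta$ exchanges $q_+$ and $q_-$, the estimate at the left edge
follows. \eop

\begin{thebibliography}{99}

\bibitem{BCM} D. Bambusi, A. Carati, A. Maiocchi: {\em A survey on
rigorous results for the dynamics of periodic FPU chains},
arXiv:2606.07018, 2026.

\bibitem{BKP0} D. Bambusi, T. Kappeler, T. Paul: {\em De Toda \`a KdV},
C. R. Acad. Sci. Paris, Ser. I 347, 1025--1030, 2009.

\bibitem{BKP} D. Bambusi, T. Kappeler, T. Paul: {\em From Toda to KdV},
Nonlinearity 28, 2461--2496, 2015; arXiv:1309.5324.

\bibitem{BKP2} D. Bambusi, T. Kappeler, T. Paul: {\em Dynamics of
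periodic Toda chains with a large number of particles}, J. Differential
Equations 258, 4209--4274, 2015.

\bibitem{BP} D. Bambusi, A. Ponno: {\em On metastability in FPU}, Comm.
Math. Phys. 264, 539--561, 2006.

\bibitem{BGPU} A. Bloch, F. Golse, T. Paul, A. Uribe: {\em
Dispersionless Toda and Toeplitz operators}, Duke Math. J. 117,
157--196, 2003.

\bibitem{Co} R. Courant: {\em Variational methods for the solution of
problems of equilibrium and vibrations}, Bull. Amer. Math. Soc. 49,
1--23, 1943.

\bibitem{EP} P. Exner, O. Post: {\em Convergence of spectra of
graph-like thin manifolds}, J. Geom. Phys. 54, 77--115, 2005.

\bibitem{F} H. Flaschka: {\em The Toda lattice. Existence of integrals},
Phys. Rev. B 9, 1924--1925, 1974.

\bibitem{H} B. Hubbard: {\em Bounds for eigenvalues of the
Sturm--Liouville problem by finite difference methods}, Arch. Rational
Mech. Anal. 10, 171--179, 1962.

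\bibitem{KL} H. Koch, R. Liu: {\em The Korteweg--de Vries limit for the
global dynamics of the Toda lattice}, arXiv:2605.07532, 2026.

\bibitem{Ku} J. Kuttler: {\em Upper and lower bounds for eigenvalues by
finite differences}, Pacific J. Math. 35, no. 2, 1970.

\bibitem{PHA} J. Paine, F. de Hoog, R. Anderssen: {\em On the correction
of finite difference eigenvalue approximations for Sturm--Liouville
problems}, Computing 26, 123--139, 1981.

\bibitem{Po} G. P\'olya: {\em Sur une interpr\'etation de la m\'ethode
des diff\'erences finies qui peut fournir des bornes sup\'erieures ou
inf\'erieures}, C. R. Acad. Sci. Paris 235, 995--997, 1952.

\bibitem{RS} M. Reed, B. Simon: {\em Methods of modern mathematical
physics IV: Analysis of operators}, Academic Press, 1978.

\bibitem{SchW} G. Schneider, C. Wayne: {\em Counter-propagating waves on
fluid surfaces and the continuum limit of the Fermi--Pasta--Ulam model},
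in International Conference on Differential Equations (Berlin 1999),
390--404, World Scientific, 2000.

\bibitem{W} H. Weinberger: {\em Lower bounds for higher eigenvalues by
finite difference methods}, Pacific J. Math. 8, 339--368, 1958.

\end{thebibliography}

\end{document}
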